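\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hm}{\mathcal{H}^{\mathrm{main}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}[1]{^{\langle #1\rangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothness and non-reducedness of invariant Hilbert schemes]{Smoothness and non-reducedness of invariant Hilbert schemes for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

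\begin{abstract}
Let $G$ be an orthogonal, symplectic or general linear group acting on a space $W$ of vectors and covectors, and let $\HH$ be the invariant Hilbert scheme of the general fibers of $W\to W/\!/G$. We determine, for all values of the parameters, when $\HH$ is smooth. This disproves and corrects a conjecture of Terpereau. For the orthogonal group, we show that $\HH$ is non-reduced whenever it is singular. We also find all its irreducible and embedded components in the first singular cases, which include $O_3$.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

We work over an algebraically closed field $k$ of characteristic zero. Let $W$ be a representation of a reductive group $G$, with quotient morphism $\nu:W\to X:=W/\!/G$. The invariant Hilbert scheme $\HH$ of Alexeev and Brion \cite{AB} parametrizes the $G$-stable closed subschemes of $W$ whose coordinate ring is isomorphic, as a $G$-module, to that of a general fiber of $\nu$. It comes with a projective \textit{Hilbert--Chow morphism} $\gamma:\HH\to X$, which is birational on one irreducible component, the \textit{main component} $\Hm$.

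\begin{question}
When is $\gamma:\HH\to X$ a desingularization, and what goes wrong when it is not?
\end{question}

Let $V,V',V_1,V_2$ have positive dimensions $n,n',n_1,n_2$. Terpereau \cite{Te} studied four situations. He settled his Case 1, where $G=SL(V)$, completely. The others are:
\begin{itemize}
\item \textit{Case 2.} $G=O(V)$ and $W=\Hom(V',V)$, with $\pp:=S^2V'^*$.
\item \textit{Case 3.} $G=Sp(V)$, $n$ even, and $W=\Hom(V',V)$, with $\pp:=\Lambda^2V'^*$.
\item \textit{Case 4.} $G=GL(V)$ and $W=\Hom(V_1,V)\oplus\Hom(V,V_2)$, with $\pp:=V_1^*\otimes V_2$.
\end{itemize}
Let $X_s\subset\pp$ be the locus of rank at most $s$ (at most $2s$ in Case 3), and define
$$\begin{array}{c|c|c|c}
 &\rho&N&t\\ \hline
\text{Case 2}& n&\min(n,n')&2n'-n-1\\
\text{Case 3}& n/2&\min(n/2,\lfloor n'/2\rfloor)&n'-n/2-1\\
\text{Case 4}& n&\min(n,n_1,n_2)&n_1+n_2-n-1
\end{array}$$
Then $X=X_N$. We put $r:=\max(0,\min(t,N))$ and $\ell:=\min(t,N-1)$.

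The main theorem of \cite{Te} identifies $\HH$ with a smooth blow-up of $X$ for $O_1$, $O_2$, $Sp_4$, $GL_1$ and $GL_2$, when there are at least $n$ vectors (and $n$ covectors). It is conjectured there that, in Cases 1--4, $\HH$ is smooth only in the situations of that theorem or when $\nu$ is flat. For $O_3$ and $GL_3$, with $n',n_1,n_2\ge3$, singularity was proved in \cite{Te1}. Lehn and Terpereau \cite{LT} then showed by computer that for $GL_3$ the scheme $\HH$ is reduced with two smooth components. For $O_3$ they showed that it is connected with at least two components, and left its complete description open. They also studied the fiber $\gamma^{-1}(0)$, and for $n=3$ we claim no priority for the mere presence of nilpotents in that fiber.

Our first result is the full classification. It includes the range where the general fiber of $\nu$ is not isomorphic to $G$, and may even fail to be an orbit.

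\begin{thmA}
\begin{enumerate}
\item The scheme $\HH$ is smooth if and only if it is irreducible, and this happens exactly as follows:
\begin{itemize}
\item \emph{Case 2:} $n\le2$ or $n\ge2n'-2$;
\item \emph{Case 3:} always;
\item \emph{Case 4:} $\min(n,n_1,n_2)\le2$ or $n\ge n_1+n_2-2$.
\end{itemize}
In Cases 2 and 4, the condition is equivalent to $\ell\le1$.
\item For all parameters, $\Hm$ is the smooth variety obtained from $X$ by blowing up $X_0$ and then the strict transforms of $X_1,\dots,X_{r-1}$. (Nothing is blown up if $r=0$.)
\item In Cases 2 and 4 with $\ell\ge2$, the images under $\gamma$ of the other irreducible components are exactly $X_0,\dots,X_{\ell-2}$. In particular, $\HH$ has at least $\ell$ components.
\end{enumerate}
\end{thmA}

The conjecture therefore fails in each of Cases 2--4. Our second result concerns the scheme structure in the orthogonal case.

\begin{thmB}
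In Case 2, $\HH$ is reduced if and only if it is smooth. If $\ell=2$, then $\HH$ is connected, its irreducible components with their reduced structure are smooth, and it has exactly one embedded component. More precisely:
\begin{itemize}
\item If $n=3\le n'$, there are two irreducible components, of dimensions $3n'-3$ and $3n'-4$. The embedded component has dimension $3n'-7$ and is disjoint from $\Hm$.
\item If $n=2n'-3\ge5$, there are three irreducible components: $\Hm$, a $\PP^3$-bundle over $\Gr(2,V'^*)$, and $\PP(\Lambda^2V'^*)$. The last one is disjoint from $\Hm$. The embedded component is supported on the intersection of the last two, which is $\Gr(2,V'^*)$.
\end{itemize}
\end{thmB}

We do not list all the components of $\HH$ in the other singular cases.

From \cite{Te} we take the reduction principle, the use of Borel-fixed points, and the morphisms to Grassmannians, which go back to Becker \cite{Be}. Our main tool is to collect the relations among the smallest covariants in a single exterior algebra. Deformations of the ideal then become deformations of monomial subspaces attached to matroids. The tableaux below are variants of those in \cite{Pr}. The blow-ups are truncated versions of the spaces of complete collineations, quadrics and skew forms \cite{Va,Th}, which Brion realized in ordinary Hilbert schemes in \cite{Br1}.

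Section \ref{sgen} sets up these tools and Section \ref{smain} proves Theorem A(2). Sections \ref{sSp}, \ref{sGL} and \ref{sO} prove the remaining statements in Cases 3, 4 and 2 respectively.

\section{Generalities on covariants}\label{sgen}

\subsection{}
For the sake of induction, the dimensions may be zero. Let $G'$ be $GL(V')$, resp.\ $GL(V_1)\times GL(V_2)$. Fix a basis $(e_i)$ of $V'^*$, resp.\ bases $(e_i)$ of $V_1^*$ and $(e_i')$ of $V_2$. Let $B'\subset G'$ be the stabilizer of the flags spanned by the initial basis vectors. We use two facts from \cite{Te}.

First, $\gamma$ is $G'$-equivariant, and every non-empty closed $G'$-stable subset of $\HH$ contains a $B'$-fixed point. Hence, if there is only one fixed point and its tangent space has dimension at most $\dim X$, then $\HH$ is smooth and irreducible.

Second (the \textit{reduction principle}), if $n'\ge n$, resp.\ $n_1,n_2\ge n$, then $\HH\cong G'\times^P\HH'$, compatibly with the Hilbert--Chow morphisms. Here $P$ is parabolic and $\HH'$ is the scheme for $n'=n$, resp.\ $n_1=n_2=n$. This reduction does not change $\ell$.

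\subsection{The bundles of relations}
A \textit{shape} $\lambda$ is a partition in Cases 2 and 3, and a pair of partitions $(\alpha,\beta)$ in Case 4. Its \textit{head} consists of the first two columns in Case 2, the first column in Case 3, and the first columns of $\alpha$ and $\beta$ in Case 4. The other columns form its \textit{tail}, so that $\lambda=\text{head}+\text{tail}$. A shape is \textit{admissible} if its head has at most $\rho$ boxes.

Put $F_\lambda:=S^\lambda V'$, resp.\ $S^\alpha V_1\otimes S^\beta V_2^*$. Let $M_\lambda$ be the quotient of $S^\lambda V$, resp.\ $S^\alpha V\otimes S^\beta V^*$, by the images of all tensors having the $G$-invariant $2$-tensor in two positions. Classical invariant theory (\cite{KV}, \cite{GW}) gives the following. The $M_\lambda$ with $\lambda$ admissible are the simple $G$-modules. Applying $w\in W$ to an element of $F_\lambda$ defines a covariant $W\to M_\lambda$, and these covariants generate all the others over $k[W]^G$. If $J$ is the ideal generated by the homogeneous invariants of positive degree, then
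\begin{equation}\label{null}
k[W]/J=\bigoplus_{\lambda\text{ admissible}}F_\lambda\otimes M_\lambda^*.
\end{equation}

Let $h(\lambda)$ be the multiplicity of $M_\lambda^*$ in the ring of a general fiber. The covariants vanishing on the universal family form a subbundle $K_\lambda\subset F_\lambda\otimes\OO_\HH$ of corank $h(\lambda)$. The morphism $\gamma$ and finitely many $K_\lambda$ embed $\HH$ as a closed subscheme of the product of $X$ with Grassmannians \cite{Te}. We write $f\in\pp$ for the value of $\gamma$. Cartan multiplication, that is, concatenation of columns, descends to the $M_\lambda$. Therefore
\begin{equation}\label{cartan}
K_\mu\cdot F_\tau\subset K_{\mu+\tau}\qquad\text{whenever $\mu+\tau$ is admissible.}
\end{equation}

In Cases 2, 3 and 4 respectively, let
$$U:=V'^*\otimes k^2,\quad V'^*,\quad V_1^*\oplus V_2;\qquad \widetilde V:=V\otimes k^2,\quad V,\quad V\oplus V^*,$$
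where $k^2$ is a symplectic plane. Then $\dim U=\rho+t+1$, and $\widetilde V$ is symplectic of dimension $2\rho$, with bivector $\Omega$. A point $w\in W$ gives a map $U^*\to\widetilde V$, and $\nu(w)\in\pp\subset\Lambda^2U$ is the pull-back of the symplectic form. For $a\le\rho$, the Cauchy formula and the definition of $M_\mu$ give
$$\Lambda^aU^*=\bigoplus_\mu F_\mu\otimes\sigma_\mu,\qquad \Lambda^a\widetilde V/\Omega\wedge\Lambda^{a-2}\widetilde V=\bigoplus_\mu M_\mu\otimes\sigma_\mu.$$
Here $\mu$ runs over the heads with $a$ boxes. In Case 2, $\sigma_\mu$ is the Schur power of $k^2$ for the transposed partition; otherwise $\sigma_\mu=k$. For $1\le j\le\rho$ and $a=\rho+1-j$, a volume form identifies $\Lambda^aU^*$ with $\Lambda^{t+j}U$. Let
$$R_j\subset\Lambda^{t+j}U\otimes\OO_\HH$$
be the subbundle corresponding to $\bigoplus K_\mu\otimes\sigma_\mu$, and put $R_j=0$ for $j>\rho$. Write $\iota_\xi$ for contraction with $\xi\in U^*$.

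\begin{lemma}\label{rel}
We have $\iota_\xi R_{j+1}\subset R_j$ and $f^j\wedge\Lambda^{t-j}U\subset R_j$.
\end{lemma}

\begin{proof}
An element $x\in\Lambda^aU^*$ belongs to $R_j$ exactly when $w(x)$ is divisible by $\Omega$ on the universal family. This property passes to $\xi\wedge x$, which gives the first inclusion.

The second inclusion concerns the $j$-fold contraction $x$ of some $y\in\Lambda^{\rho+1+j}U^*$ with $f$. Then $w(x)$ is the $j$-fold contraction of $w(y)$ with the symplectic form. In the Lefschetz decomposition, $\Lambda^{\rho+1+j}\widetilde V$ involves only primitive elements of degree at most $\rho-1-j=a-2$. So the same holds for $w(x)$, which is thus divisible by $\Omega$.
\end{proof}

\subsection{Slices and the Hilbert function}
The $i$-th vector of each chosen basis, and of its dual basis, is said to have \textit{level} $i$ in Cases 2 and 4, and $\lceil i/2\rceil$ in Case 3. The induced basis $(u_i)$ of $U$ has two vectors of each level $s\le N$, which we number $u_{2s-1},u_{2s}$. We write $u_I$ for exterior monomials and $[a]:=\{1,\dots,a\}$.

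Suppose $N\ge1$. The symbol $\flat$ refers to the same Case with the vectors of level one removed and $\rho$ lowered by one. Thus $N$, $t$ and $\ell$ all drop by one. Let $Q\subset G'$ be the unipotent radical of the stabilizer of $U^\flat\subset U$. Let $X^\circ\subset X$ be the open set where the coefficient of $u_{12}$ is non-zero. By Gaussian elimination, $(g,c,f^\flat)\mapsto c\,g(u_{12}+f^\flat)$ is an isomorphism $Q\times\mathbb G_m\times X^\flat\to X^\circ$.

Homotheties of $W$ rescale $f$ and fix the $K_\lambda$. Since $\HH$ is closed in the product above, $(f,K_\lambda)\mapsto(cf,K_\lambda)$ defines a morphism $\mathbb A^1\times\HH\to\HH$, written $c*Z$.

We fill tableaux with the basis vectors of $V'$, resp.\ $V_1$ and $V_2^*$, ordered by \emph{decreasing} index. All tableaux are semistandard. The products $[T]$ of their columns form a basis of $F_\lambda$ \cite{Fu}. The classical branching rules (\cite{Pr}, \cite[Ch.~8]{GW}) read as follows: for $\kappa$ admissible for $G^\flat$, the multiplicity $b_{\lambda\kappa}$ of $M^\flat_\kappa$ in $M_\lambda$ is the number of fillings of $\lambda/\kappa$ by letters of level one.

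\begin{lemma}\label{slice}
We have $h(\lambda)=\sum_\kappa b_{\lambda\kappa}h^\flat(\kappa)$. There is a morphism $\ind:\HH^\flat\to\HH$ lying over $f^\flat\mapsto u_{12}+f^\flat$, and $(g,c,Z)\mapsto g(c*\ind Z)$ is an isomorphism $Q\times\mathbb G_m\times\HH^\flat\to\gamma^{-1}(X^\circ)$.
\end{lemma}

\begin{proof}
The equations of $\nu^{-1}(u_{12}+X^\flat)$ prescribe a non-degenerate pairing on the vectors of level one, and require the other vectors to be orthogonal to these. By Witt's theorem, this scheme is $G\times^{G^\flat}W^\flat$. Over any base, its $G$-stable closed subschemes are the $\ind Z:=G\times^{G^\flat}Z$.

By Frobenius reciprocity, the sheaf of covariants of type $\lambda$ on $\ind Z$ is the sum over $\kappa$ of $b_{\lambda\kappa}$ copies of the sheaf of type $\kappa$ on $Z$. For general fibers this gives the formula for $h$. The matrix $(b_{\lambda\kappa})$ is unitriangular on the shapes admissible for $G^\flat$. So $\ind Z$ is flat with Hilbert function $h$ if and only if $Z$ is flat with Hilbert function $h^\flat$. Thus $\HH^\flat\cong\gamma^{-1}(u_{12}+X^\flat)$, and we conclude by equivariance under $Q\times\mathbb G_m$.
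\end{proof}

Call a tableau \textit{good} if, for each $1\le s\le N$, its head has at most $\rho-s$ entries of level $>s$. Otherwise call it \textit{bad}.

\begin{corollary}\label{count}
The number of good tableaux of admissible shape $\lambda$ is $h(\lambda)$.
\end{corollary}

\begin{proof}
If $N=0$, then $X$ is a point and we use \eqref{null}. Otherwise, remove the letters of level one and apply Lemma \ref{slice} and induction.
\end{proof}

\subsection{Construction of ideals}
A \textit{Pieri map} is the $G'$-equivariant surjection $F_\lambda\otimes V'\to F_{\lambda^+}$, unique up to a scalar, where $\lambda^+$ has one more box than $\lambda$. In Case 4, $V'$ is replaced by $V_1$ or $V_2^*$.

\begin{lemma}\label{gen}
Let $A$ be a $k$-algebra. For each admissible head $\mu$, let $A_\mu\subset F_\mu\otimes A$ be a submodule, and assume that this collection is stable under the Pieri maps between admissible heads. For $\lambda$ with head $\mu$ and tail $\tau$, put $A_\lambda:=A_\mu\cdot F_\tau$. Then $\bigoplus A_\lambda\otimes M_\lambda^*$ is an ideal of $(k[W]/J)\otimes A$.
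\end{lemma}

\begin{proof}
By equivariance, multiplication by linear forms in \eqref{null} acts on the factors $F_\lambda$ through Pieri maps. It suffices to prove that the $A_\lambda$ are stable under these maps.

The image of $A_\mu\otimes V'^{\otimes d}$ under a chain of Pieri maps from $\mu$ to $\lambda$ does not depend on the chain. Indeed, any two chains are connected by exchanges of two consecutive boxes lying in different rows and columns. Let $p_1,p_2$ be the composites for two chains related by one exchange, and let $\sigma$ be the transposition of the two tensor factors. By Schur--Weyl duality and Young's seminormal form \cite{OV}, $p_1\sigma=c_1p_1+c_2p_2$ with $c_2\ne0$. So the image under $p_2$ lies in the image under $p_1$, and conversely. In Case 4, boxes in different partitions simply commute.

If $\mu$ is the head of $\lambda$, then $\lambda/\mu$ is a translate of the tail $\tau$. By the Littlewood--Richardson rule, the composite then factors through a surjection onto $F_\mu\otimes F_\tau$, and the image is $A_\lambda$. Now compare a chain from $\mu$ to $\lambda^+$ through $\lambda$ with a chain through the head of $\lambda^+$. This shows that $A_\lambda$ maps into $A_{\lambda^+}$.
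\end{proof}

\section{The main component}\label{smain}

\subsection{}
Let $Y\subset X\times\prod_{j=1}^r\PP(\Lambda^{2j}U)$ be the closure of the graph of $f\mapsto([f^j])_j$. Denote its points by $(f,\omega_1,\dots,\omega_r)$. Theorem A(2) follows from Lemma \ref{Y} and Proposition \ref{main}.

\begin{lemma}\label{Y}
The variety $Y$ is smooth and is the blow-up described in Theorem A(2). Its only $B'$-fixed point is $y_0=(0,u_{[2]},\dots,u_{[2r]})$. There is a surjective equivariant morphism $\theta:Y\to\Hm$ over $X$.
\end{lemma}

\begin{proof}
If $r=0$, then $X$ is a point or $X=\pp$. There are no bad tableaux, so all $K_\lambda$ vanish and $\HH=X=Y$.

Let $r\ge1$. The $G'$-translates of the open set $Y^\circ$, where $u_{12}$ occurs in $\omega_1$, cover $Y$. The formulas
$$f=c\,g(u_{12}+f^\flat),\qquad\omega_j=g\big((j\,u_{12}+f^\flat)\wedge\omega^\flat_{j-1}\big),\qquad\omega_0^\flat:=1,$$
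identify $Y^\circ$ with $Q\times\mathbb A^1\times Y^\flat$. The corresponding chart of the blow-up of $X$ at $0$ is $Q\times\mathbb A^1\times X^\flat$. In it, the strict transform of $X_s$ is $Q\times\mathbb A^1\times X^\flat_{s-1}$. The first assertion follows by induction. So does the second, since a fixed point has $f=0$ and $\omega_1=u_{12}$.

The equivariant rational map $Y\dashrightarrow\HH$ is given on $Y^\circ$ by $(g,c,y)\mapsto g(c*\ind\,\theta^\flat(y))$. It is therefore a morphism. It is proper, so its image is $\Hm$.
\end{proof}

\subsection{The fixed point $Z_0$}
Put $Z_0:=\theta(y_0)$. By Lemma \ref{rel} and density,
\begin{equation}\label{om}
\omega_j\wedge\Lambda^{t-j}U\subset R_j\quad\text{on $Y$, for }1\le j\le r.
\end{equation}
Call a set $I$ of indices \textit{$j$-dependent} if $|I\cap[2s]|\ge s+j$ for some $s\le N$.

\begin{lemma}\label{Z0}
The space $K_\lambda(Z_0)$ is spanned by the $[T]$ with $T$ bad, and $R_j(Z_0)$ is spanned by the $u_I$ with $I$ $j$-dependent. At $Z_0$ we have
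\begin{equation}\label{head}
K_\lambda=K_\mu\cdot F_\tau\qquad(\mu\text{ the head and }\tau\text{ the tail of }\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $|I|=t+j$ and $|I\cap[2s]|\ge s+j$ with $s\le N$. Then $j\le s\le r$, and $I\cup[2s]$ lies in a set $I'$ with $t+s$ elements. By \eqref{om}, $u_{I'}\in R_s(Z_0)$. Contracting $s-j$ times gives $u_I\in R_j(Z_0)$.

The inequality on $I$ says exactly that the complement of $I$ has more than $\rho-s$ elements of level $>s$. Hence $K_\mu(Z_0)$ contains the bad $[T]$ when $\mu$ is a head. For general $\lambda$, the bad $[T]$ therefore lie in $K_\mu(Z_0)F_\tau\subset K_\lambda(Z_0)$. By Corollary \ref{count}, they span it.
\end{proof}

By Nakayama's lemma, \eqref{head} also holds for infinitesimal deformations of $Z_0$. These are therefore determined by $f$ and the $R_j$. By \eqref{cartan}, a point over $0$ whose spaces $R_j$ contain those of $Z_0$ is equal to $Z_0$.

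For $1\le j\le r$, the sets of size at most $t+j$ that are not $j$-dependent are the independent sets of a matroid $D_j$, since they are defined by upper bounds along a chain of subsets. This matroid has rank $t+j$. Indeed, the set of all indices greater than $N-j+1$ is not $j$-dependent, and it has $\rho-N+t+j\ge t+j$ elements.

For a submodule $R\subset\Lambda^dU\otimes A$ and $i\le d$, put
$$R\pr i:=\{y\in\Lambda^iU\otimes A\mid y\wedge\Lambda^{d-i}U\subset R\}.$$
Every independent set extends to a basis. So $R_j(Z_0)\pr i$ is spanned by the $j$-dependent monomials of degree $i$. In particular, $R_j(Z_0)\pr{2j}=k\,u_{[2j]}$.

\begin{proposition}\label{main}
The morphism $\theta:Y\to\Hm$ is an isomorphism.
\end{proposition}

\begin{proof}
For $j\le r$, consider on $\Hm$ the map of bundles $\Lambda^{2j}U\to\Hom(\Lambda^{t-j}U,\Lambda^{t+j}U/R_j)$. Its kernel at $\theta(y)$ contains $\omega_j(y)$, and it is a line at $Z_0$. Every non-empty closed $G'$-stable subset of $Y$ contains $y_0$, so the kernel is a line everywhere. As $\Hm$ is reduced, these lines form a subbundle. Together with $\gamma$, these subbundles define an inverse of $\theta$.
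\end{proof}

\begin{corollary}\label{t1}
If $t\le1$, then $\HH$ is smooth and irreducible.
\end{corollary}

\begin{proof}
We may assume $r=t=1$, so that $X=\pp$. By Lemma \ref{Z0}, $R_1$ is a line in $\pp$ and the other $R_j$ vanish. There is only one $B'$-stable line in $\pp$, so $Z_0$ is the only fixed point. Since $f\in R_1$, the space $T_{Z_0}\HH$ embeds in a tangent space of the blow-up of $\pp$ at $0$.
\end{proof}

\subsection{Tools for finding other components}
In this subsection we are in Case 2 or 4.

\begin{lemma}\label{twist}
Let $\ell\ge2$.
\begin{enumerate}
\item Let $\mu$ be a head with $\rho$ boxes, and let $g\in G'$ act only on the span of the vectors of levels $1$ and $2$. Then there is a point $Z(\mu,g)\in\gamma^{-1}(0)$, depending algebraically on $g$, with $K_\mu=gK_\mu(Z_0)$ and $K_\kappa=K_\kappa(Z_0)$ for all other heads $\kappa$.
\item Let $Z\in\HH$, and suppose that no non-zero $\phi\in\pp$ satisfies $\phi\wedge\Lambda^{t-1}U\subset R_1(Z)$. Then every irreducible component through $Z$ lies over $0$.
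\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a head $\kappa$, the space $K_\kappa(Z_0)$ is the sum of the weight spaces having degree $>\rho-s$ in the letters of level $>s$, for some $s$. These spaces are stable under Pieri maps. If $\kappa$ has fewer than $\rho$ boxes, only $s\ge2$ can occur, so $K_\kappa(Z_0)$ is $g$-stable. Thus Lemma \ref{gen} applies to the modified collection. Each $A_\lambda$ equals $K_\lambda(Z_0)$ or $gK_\lambda(Z_0)$, so the Hilbert function is $h$.

(2) The existence of $[\phi]\in\PP(\pp)$ is a closed condition on $Z$. By Lemma \ref{rel}, it holds wherever $f\ne0$.
\end{proof}

\begin{lemma}\label{images}
Suppose that, in the given Case, $\HH$ is irreducible whenever $\ell\le1$ and has a component over $0$ whenever $\ell\ge2$. Then Theorem A(3) holds in that Case.
\end{lemma}

\begin{proof}
Each component is $G'$-stable, so its image is some $X_s$. By Lemma \ref{slice}, the components with image $X_s$, $s\ge1$, correspond to those of $\HH^\flat$ with image $X^\flat_{s-1}$. The main components correspond to each other. We conclude by induction on $\ell$.
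\end{proof}

\section{Case of $Sp_n$ acting on $(k^n)^{\oplus n'}$}\label{sSp}

\subsection{}
In this section we prove:

\begin{theorem}\label{Sp}
In Case 3, $\HH$ is smooth and irreducible.
\end{theorem}

By the reduction principle and Corollary \ref{t1}, we may assume $n'\le n$ and $t\ge2$. Then $r=t<N$ and $\dim X=\binom{n'}2$. The theorem follows from Propositions \ref{Spfix} and \ref{Sptan}. The two lemmas of this section also serve in Case 4.

\subsection{Fixed points}
The following argument is in the spirit of \cite{Br2} and \cite{CS}. Let $\mathcal F$ be the variety of flags of proper subspaces of dimensions $1,\dots,a$ in $V'^*$, resp.\ a product of such varieties for $V_1^*$ and $V_2$. Its multihomogeneous coordinate ring is a sum of modules $F_\lambda$, with Cartan multiplication.

\begin{lemma}\label{cycle}
Let $\mathfrak i_0$ be the ideal of a reduced union $\Sigma\subset\mathcal F$ of Schubert varieties of equal dimension. Then $\mathfrak i_0$ is the only $B'$-stable multihomogeneous ideal with its Hilbert function.
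\end{lemma}

\begin{proof}
Let $\mathfrak i$ be such an ideal, and let $\Sigma'$ be its zero scheme. Then $\Sigma$ and $\Sigma'$ have the same dimension, and the same degree for every ample line bundle. The rational Chow ring of $\mathcal F$ is generated by divisors, so it is spanned by powers of ample classes. Hence the top-dimensional cycles of $\Sigma$ and $\Sigma'$ have the same class. Both are sums of Schubert varieties, so they are equal. Thus $\Sigma\subset\Sigma'$ and $\mathfrak i\subset\mathfrak i_0$, which forces equality.
\end{proof}

We represent a flag by a matrix $(z_{ip})$ whose first $i$ rows span its $i$-th member. Then $[T]$ is a product of minors in the top rows. For a diagonal term order, its leading monomial is $\prod z_{i,T(i,c)}$, and this monomial determines $T$.

\begin{proposition}\label{Spfix}
The point $Z_0$ is the only $B'$-fixed point of $\HH$.
\end{proposition}

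\begin{proof}
Take $a=\rho$. By \eqref{cartan}, a fixed point $Z$ gives a $B'$-stable ideal $\bigoplus K_\lambda(Z)$. Consider the linear space of matrices whose last $s$ rows vanish in the columns of level $>s$, for all $s\le N$. Every bad $[T]$ vanishes on this space, while the leading monomial of a good $[T]$ does not. So $\bigoplus K_\lambda(Z_0)$ is the ideal of an irreducible $B'$-stable subvariety of $\mathcal F$, and Lemma \ref{cycle} applies.
\end{proof}

\subsection{The tangent space at $Z_0$}
Let $E$ be $V'^*$ in Case 3 and $V_2$ in Case 4. Let $\mu$ be an admissible head. Up to a determinant twist, $F_\mu=L\otimes\Lambda^dE$, where $L=k$ in Case 3 and $L$ is an exterior power of $V_1^*$ in Case 4. We define $K_\mu\pr i\subset L\otimes\Lambda^iE$ as before, using multiplication by $\Lambda^{d-i}E$. The resolution used in the next proof is familiar from \cite{EPY}.

\begin{lemma}\label{prol}
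Assume that $d<\dim E$ and $K_\mu(Z_0)=\bigoplus_b l_b\otimes N_b$, where $(l_b)$ is a basis of $L$ and each $N_b$ is spanned by the non-bases of a matroid of rank $d$. Then, for every deformation of $Z_0$ over $A=k[\ep]/(\ep^2)$, the module $K_\mu\pr i$ is a direct summand with reduction $K_\mu(Z_0)\pr i$.
\end{lemma}

\begin{proof}
Let $S:=\mathrm{Sym}(E^*)$, and consider the Koszul complex $L\otimes\Lambda^\bullet E\otimes S$, truncated in degrees $\le d$. By Pieri's rule, its last cokernel is $\bigoplus_cF_{\mu+(c)}$. By \eqref{head}, the quotient of this cokernel by the submodule generated by $K_\mu$ is $C:=\bigoplus_c(F_{\mu+(c)}\otimes A)/K_{\mu+(c)}$, which is flat over $A$.

Put $P_0^i:=(L\otimes\Lambda^iE)/K_\mu(Z_0)\pr i$. This space has a basis indexed by the independent sets of size $i$ of our matroids. For one matroid, each multigraded piece of the complex $P_0^\bullet\otimes S$ is zero or the augmented cochain complex of a link in the independence complex. Such links have reduced cohomology only in the top degree \cite{Bj}. So $P_0^\bullet\otimes S$ is a linear free resolution of $C/\ep C$. By flatness, it lifts to a linear resolution $P^\bullet\otimes S$ of $C$, with each $P^i$ free over $A$.

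The Koszul complex maps to this resolution by $A$-linear maps $\pi_i:L\otimes\Lambda^iE\otimes A\to P^i$. There are no non-zero homotopies, for degree reasons. Hence $\pi_i$ reduces to the natural projection and is surjective. We have $\ker\pi_d=K_\mu$. For $i<d$ the differential is injective on $P^i$, so $\ker\pi_i=\{y\mid y\wedge E\subset\ker\pi_{i+1}\}$. Thus $\ker\pi_i=K_\mu\pr i$.
\end{proof}

\begin{proposition}\label{Sptan}
We have $\dim T_{Z_0}\HH\le\binom{n'}2$.
\end{proposition}

\begin{proof}
Take a first order deformation, and apply Lemma \ref{prol} to the matroids $D_j$. For $1\le j\le t$, the module $R_j\pr{2j}$ has a generator $\omega_j=u_{[2j]}+\ep\eta_j$, where $u_{[2j]}$ does not occur in $\eta_j$. For $j<t$, the module $R_j\pr{2j+1}$ is a summand with reduction
$$P_j:=\langle u_I\mid |I|=2j+1,\ I\supset[2j]\text{ or }I\subset[2j+2]\rangle.$$
By Lemma \ref{rel}, $f\in R_1\pr2$, so $f\in k\,\ep u_{12}$. If $f$ and all $\eta_j$ vanish, the proof of Lemma \ref{Z0} shows that the $R_j$ are constant, and the deformation is trivial.

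The Euler identity $\sum_i\iota_i(u_i\wedge y)=(n'-\deg y)y$ and Lemma \ref{rel} give $R_{j+1}\pr{t+j}\subset R_j$. By the Leibniz rule, it follows that $\iota_\xi R_{j+1}\pr{i+1}\subset R_j\pr i$. So $R_j\pr{2j+1}$ contains $U\wedge\omega_j$ and all contractions of $\omega_{j+1}$. Taking combinations whose reduction is zero, we obtain, for $j<t$:
\begin{enumerate}
\item[(a)] $u_a\wedge\eta_j\in P_j$ for $a\le2j$;
\item[(b)] $\iota_b\eta_{j+1}\in P_j$ for $b>2j+2$;
\item[(c)] $\iota_{2j+1}\eta_{j+1}-\eta_j\wedge u_{2j+2}\in P_j$.
\end{enumerate}

Let $u_I$ occur in $\eta_j$. Suppose that $I$ has at least two elements greater than $2j$. Then $I=[2j-2]\cup\{a,b\}$ with $a,b>2j$; this is trivial for $j=1$ and follows from (b) for $j>1$. If moreover $j<t$, then (a), applied with $u_{2j}$, forces $\{a,b\}=\{2j+1,2j+2\}$.

Otherwise $I=([2j]\setminus\{a\})\cup\{b\}$ with $a\le2j<b$. Call the coefficient $c_j(a,b)$. By (c), $c_{j+1}(a,b)=\pm c_j(a,b)$ whenever both are defined.

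This leaves one parameter for each pair $a<b$ separated by some $2j\le 2t$, one for each pair $\{2j+1,2j+2\}$ with $1\le j<t$, and one for each pair beyond $2t$. Assigning the pair $\{1,2\}$ to $f$, we get one parameter for each pair in $[n']$.
\end{proof}

\section{Case of $GL_n$ acting on $(k^n)^{\oplus n_1}\oplus(k^{n*})^{\oplus n_2}$}\label{sGL}

\subsection{}
Together with Lemma \ref{images}, the following result proves Theorem A in Case 4.

\begin{theorem}
If $\ell\le1$, then $\HH$ is smooth and irreducible. If $\ell\ge2$, then $Z_0$ lies on an irreducible component contained in $\gamma^{-1}(0)$, so $\HH$ is reducible and singular.
\end{theorem}

By symmetry, the reduction principle and Corollary \ref{t1}, we may assume $n_1\le\min(n,n_2)$ and $t\ge2$. Then $N=n_1$ and $t<n_2$. The two assertions are Propositions \ref{GLs} and \ref{GLr}. We write $R^{a,b}$ for the part of $R_{a+b-t}$ lying in $\Lambda^aV_1^*\otimes\Lambda^bV_2$. By Lemma \ref{Z0},
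\begin{equation}\label{R1t}
R^{1,t}(Z_0)=\bigoplus_i e_i\otimes\big(e'_{[i]}\wedge\Lambda^{t-i}V_2\big).
\end{equation}

\subsection{The case $n_1\le2$}

\begin{proposition}\label{GLs}
If $n_1\le2$, then $\HH$ is smooth and irreducible.
\end{proposition}

\begin{proof}
Let $n_1=1$. The only non-zero $R^{a,b}$ is $R^{1,t}$. Apply the proof of Proposition \ref{Spfix} to the shapes $(\emptyset,\beta)$ and to flags of length $n$ in $V_2$. It shows that a fixed point has the same $R^{1,t}$ as $Z_0$, and hence equals $Z_0$. For a first order deformation, Lemma \ref{prol} gives a line $\omega_1=(R^{1,t})\pr1\subset\pp\otimes A$. It contains $f$ and generates $R^{1,t}$. So $\dim T_{Z_0}\HH\le\dim\pp=\dim X$.

Let $n_1=2$. The non-zero pieces are $R^{1,t}$, $R^{2,t}$ and $R^{2,t-1}$. At $Z_0$, we have $R^{2,t}=e_{12}\otimes(e'_{12}\wedge\Lambda^{t-2}V_2)$, and its contractions span $R^{2,t-1}$. It therefore suffices to control the first two pieces.

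Let $\mathcal F$ be the product of the variety of lines $z\subset V_1^*$ and the variety of flags of length $n-1$ in $V_2$. Let $\Pi$ be the largest member of the flag. Consider two linear spaces of pairs of matrices. In the first, the last row of the second matrix lies in $\langle e'_1\rangle$. In the second, this row lies in $\langle e'_1,e'_2\rangle$ and the first matrix lies in $\langle e_1\rangle$. Each bad $[T]$ vanishes on both spaces.

Let $T=(T_1,T_2)$ be good. The entries in row $n-1$ of $T_2$ have level at most $2$. If level $2$ occurs there, then $T_1$ has only entries of level $1$. So the leading monomial of $[T]$ survives on one of the two spaces. Hence the $K_\lambda(Z_0)$ form the ideal of
$$\{e'_1\in\Pi\}\ \cup\ \{z=\langle e_1\rangle,\ \Pi\cap\langle e'_1,e'_2\rangle\ne0\}.$$
Both Schubert varieties have codimension $t$. By Lemma \ref{cycle}, a fixed point has the same $R^{1,t}$ and $R^{2,t}$ as $Z_0$, so it equals $Z_0$.

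Now take a first order deformation. By Lemma \ref{prol}, $(R^{1,t})\pr1$ and $(R^{2,t})\pr2$ are lines, with generators $\omega_1\equiv e_1\otimes e'_1$ and $e_{12}\otimes\eta$, where $\eta\equiv e'_{12}$ modulo $\ep$. By \eqref{R1t} and Lemma \ref{rel}, the deformation is determined by $(f,\omega_1,\eta)$, and $f\in A\omega_1$.

After changes of bases congruent to the identity, $\omega_1=e_1\otimes e'_1+e_2\otimes y$ with $y\in\ep\langle e'_2,\dots,e'_{n_2}\rangle$. The summand $(R^{1,t})\pr2$ contains $\omega_1\wedge V_2$ and $V_1^*\otimes\eta$. It has a basis formed by $e_2\otimes\eta$ and the $\omega_1\wedge e'_i$ with $i\ge2$. Write
$$e_1\otimes\eta=\omega_1\wedge v+c\,e_2\otimes\eta,\qquad v\in\langle e'_2,\dots,e'_{n_2}\rangle\otimes A.$$
Then $\eta=e'_1\wedge v$, $c=0$ and $y\wedge v=0$, so $y\in Av$. Thus $\eta$ represents a plane $P\subset V_2\otimes A$, and $\omega_1\in V_1^*\otimes P$. The triples $(f,[\omega_1],P)$ with $f\in\langle\omega_1\rangle\subset V_1^*\otimes P$ form a smooth variety of dimension $2n_2=\dim X$. This bounds the tangent space as required.
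\end{proof}

\subsection{The case $n_1\ge3$}

\begin{proposition}\label{GLr}
If $n_1\ge3$, then $Z_0$ lies on a component contained in $\gamma^{-1}(0)$.
\end{proposition}

\begin{proof}
Let $\mu$ be the head corresponding to $R^{1,t}$. The points $Z(\mu,g)$, for $g\in GL(\langle e_1,e_2\rangle)$, form an irreducible family containing $Z_0$. It suffices to check the hypothesis of Lemma \ref{twist}(2) when $g$ exchanges $e_1$ and $e_2$.

Since $t<n_2$, formula \eqref{R1t} gives $R^{1,t}(Z_0)\pr1=\langle e_1\otimes e'_1\rangle$. So $\phi$ would be a non-zero multiple of $e_2\otimes e'_1$. Then $e_{23}\otimes(e'_1\wedge e'_4\wedge\dots\wedge e'_{t+1})$ would lie in $R^{2,t-1}(Z_0)$. This is impossible, since it has one factor of each level $1,\dots,t+1$ and so is not $1$-dependent.
\end{proof}

\section{Case of $O_n$ acting on $(k^n)^{\oplus n'}$}\label{sO}

\subsection{}
By the reduction principle, we may assume $m:=n'\le n$. Then $\ell=t\le m-1$ and $X=S^2E$, where $E:=V'^*$. Corollary \ref{t1} covers $t\le1$. The central case is $t=2$, that is, $n=2m-3$ with $m\ge3$.

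We use polynomials in $(x,y)\in V'\times V'$. The space $E\otimes E$ consists of the bilinear forms $\phi(x,y)$. The spaces $S^{2,1}E$ and $S^{2,2}E$ consist of the polynomials of bidegrees $(2,1)$ and $(2,2)$ that are invariant under $y\mapsto y+cx$. Elements of $S^{2,2}E$ are functions of $x\wedge y$. Put $p_{ij}:=x_iy_j-x_jy_i$ and $p:=p_{12}$. For $\phi\in E\otimes E$ and $e\in E$, put
$$\phi\wedge e:=e(x)\phi(x,y)-e(y)\phi(x,x),\qquad\Delta_\phi:=\phi(x,x)\phi(y,y)-\phi(x,y)\phi(y,x).$$
These lie in $S^{2,1}E$ and $S^{2,2}E$. If $\phi$ has rank at least $2$, it is an irreducible polynomial, and hence $\Delta_\phi\ne0$. In $S^2E\times\PP(E\otimes E)\times\PP(S^{2,2}E)$, consider the smooth subvarieties
\begin{align*}
C_1&:=\{(0,\phi,(\Lambda^2P)^2)\mid P\in\Gr(2,E),\ \phi\in\PP(P\otimes P)\},\\
C_2&:=\{(0,\phi,\phi^2)\mid\phi\in\PP(\Lambda^2E)\}.
\end{align*}
Their intersection is the closed orbit of $Z_1:=(0,p,p^2)$, isomorphic to $\Gr(2,E)$. We have $C_2\subset C_1$ exactly when $m=3$.

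\begin{theorem}\label{O2}
If $t=2$, then $\HH$ is a closed subscheme of this product, with support $\Hm\cup C_1\cup C_2$. The form $\phi$ is symmetric on $\Hm$, and $Z_0=(0,x_1y_1,p^2)\in\Hm\cap C_1$. The non-reduced locus of $\HH$ is exactly $C_1\cap C_2$.
\end{theorem}

We prove this in Sections \ref{s52}--\ref{s54}, where $t=2$. We deduce the general case in Section \ref{s55}.

\subsection{Fixed points and the embedding}\label{s52}
By Lemma \ref{Z0}, only two heads have $K_\mu\ne0$: the head $\mu_2$ with column lengths $(m-2,m-2)$, and the head $\mu_1$ with column lengths $(m-1,m-2)$. Up to determinant twists, $K_{\mu_2}$ is a line $\langle\omega\rangle\subset S^{2,2}E$, and $K_{\mu_1}$ is a subbundle $R\subset S^{2,1}E$ of rank $m$. At $Z_0$ we have $\omega=p^2$, and $R$ equals
$$R_0:=\langle x_1p_{12},\dots,x_1p_{1m},\ x_2p\rangle.$$
Let $\partial_\xi$ be the derivative in the variable $y$ along $\xi\in V'$, and put $\partial\omega:=\{\partial_\xi\omega\mid\xi\in V'\}$. The map $\omega\otimes\xi\mapsto\partial_\xi\omega$ is the Pieri map from $\mu_2$ to $\mu_1$. By multiplicity one, Lemma \ref{rel} becomes
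\begin{equation}\label{inc}
\partial\omega\subset R,\qquad f\wedge E\subset R,\qquad\Delta_f\in\langle\omega\rangle.
\end{equation}

\begin{lemma}\label{exist}
Let $A$ be $k$ or $k[\ep]/(\ep^2)$. Let $\phi$ and $\omega$ have coefficients in $A$, with reductions of rank $\ge2$ and non-zero respectively. If $\partial\omega\subset\phi\wedge(E\otimes A)$, then there is an $A$-point of $\HH$ with $f=0$, with this $\omega$, and with $R=\phi\wedge(E\otimes A)$. It satisfies \eqref{head}. Moreover, $K_{\mu_1+(1)}$ has rank $m^2-1$.
\end{lemma}

\begin{proof}
Lemma \ref{gen} gives an ideal. We must show that $\omega F_\tau$ and $(\phi\wedge E)F_\tau$ are direct summands of the correct ranks, for $\tau$ with at most $m-2$ rows. Cartan multiplication has no zero divisors. So the first is a summand of rank $\dim F_\tau$, as it is at $Z_0$.

Let $\mathcal T$ and $\mathcal Q$ be the tautological subbundle and quotient bundle on $\Gr(2,V')$. By the Borel--Weil theorem,
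$$F_\tau=H^0(S^\tau\mathcal Q),\qquad F_{\mu_1+\tau}=H^0(\mathcal T^*\otimes\det\mathcal T^*\otimes S^\tau\mathcal Q),$$
and Cartan multiplication is multiplication of sections. The section $\phi\wedge e=\phi(x,e(x)y-e(y)x)$ is the image of $e\in H^0(\mathcal T^*)$ under the map
$$\mathcal T^*\cong\mathcal T\otimes\det\mathcal T^*\longrightarrow\mathcal T^*\otimes\det\mathcal T^*$$
induced by $\phi$. The determinant of this map is $\Delta_\phi$, so its reduction is an injection of sheaves. Hence $(\phi\wedge E)F_\tau$ is a summand. Its rank is the dimension of $E\cdot F_\tau\subset H^0(\mathcal T^*\otimes S^\tau\mathcal Q)$, which does not depend on $\phi$.

At a general point of $\Hm$ we have $R=f\wedge E$, and $K_{\mu_1+\tau}=RF_\tau$ by semicontinuity from $Z_0$. So this rank is the correct one. For $\tau=(1)$, the space $E\cdot V'$ is the space $\mathfrak{pgl}(V')$ of vector fields on the Grassmannian, of dimension $m^2-1$.
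\end{proof}

In particular, $\phi=p$ and $\omega=p^2$ give a $B'$-fixed point of $\HH$, which we also call $Z_1$.

By Pieri's rule, the kernel of the Cartan product $S^{2,1}E\otimes V'\to F_{\mu_1+(1)}$ is $S^2E\oplus\Lambda^2E=E\otimes E$. It is embedded by $\phi\mapsto(e\mapsto\phi\wedge e)$. Thus, after any base change, the kernel of
\begin{equation}\label{syz}
R\otimes V'\longrightarrow K_{\mu_1+(1)}
\end{equation}
is $\{\phi\mid\phi\wedge E\subset R\}$. It is non-zero at every point, because the two ranks are $m^2$ and $m^2-1$.

At a $B'$-fixed point, $\omega=p^2$, and this kernel contains one of the two highest weight vectors $x_1y_1$ and $p$. In either case $\partial\omega+\phi\wedge E$ has dimension $m$, so it equals $R$. By \eqref{cartan} and \eqref{head}, the only fixed points are $Z_0$ and $Z_1$.

It follows that \eqref{head} holds on all of $\HH$. So \eqref{syz} is surjective, and its kernel is a line subbundle $\langle\phi\rangle$. In the same way, $R=\partial\omega+\phi\wedge E$ holds everywhere. Therefore $(f,\phi,\omega)$ is a proper monomorphism, that is, a closed embedding. By \eqref{inc}, $f\in\langle\phi\rangle$. The component $\Hm$ is the closure of the set of $(f,f,\Delta_f)$ with $f$ non-degenerate. By Lemma \ref{exist}, $\HH$ contains $C_2$ and a dense subset of $C_1$, hence all of $C_1$.

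\subsection{The irreducible components}\label{s53}
We show that every closed point $(f,\phi,\omega)$ of $\HH$ lies in $\Hm\cup C_1\cup C_2$. Note that $f=0$ unless $\phi$ is symmetric. We write $\phi_x:=\phi(x,\cdot)$ and $\phi^T(x,y):=\phi(y,x)$.

Suppose first that $\phi$ has rank at least $2$. Then $R=\phi\wedge E$, so there is a bilinear form $\psi\ne0$ with
$$\partial_\xi\omega=\psi(x,\xi)\phi(x,y)-\psi(y,\xi)\phi(x,x).$$
The left side is symmetric in $(y,\xi)$ and vanishes for $\xi=x$. Hence
\begin{equation}\label{star}
\phi_x\wedge\psi_x=\phi(x,x)(\psi-\psi^T),\qquad\psi(x,x)\,\phi_x=\phi(x,x)\,\psi^T_x,
\end{equation}
where the first wedge is the usual product of linear forms. A linear map that is pointwise proportional to a map of rank $\ge2$ is a multiple of it. Using the first equation if $\phi$ is skew, and the second otherwise, we find that $\psi$ is a multiple of $\phi^T$. Setting $\xi=y$ gives
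\begin{equation}\label{Delta}
\langle\omega\rangle=\langle\Delta_\phi\rangle.
\end{equation}
The point therefore lies in $\Hm$ if $\phi$ is symmetric, and in $C_2$ if $\phi$ is skew. In the remaining case, \eqref{star} shows that $\phi-\phi^T$ is decomposable, and that its plane $P$ contains $\phi_x$ and $\phi^T_x$ for general $x$. So $\phi\in P\otimes P$, and the point lies in $C_1$.

Suppose now that $\phi=\alpha(x)\beta(y)$. Then $\phi\wedge E=\alpha(x)\cdot(E\wedge\beta)$ has dimension $m-1$. So there is a linear form $\kappa\ne0$ such that $\partial_\xi\omega\in\phi\wedge E$ for all $\xi\in\ker\kappa$. For $x\in\ker\alpha$, it follows that $\omega(x,y)=q(x)\kappa(y)^2$, where $q$ is a quadratic form on $\ker\alpha$. Every plane meets $\ker\alpha$, so $q\ne0$. Since $\omega(x,x)=0$, we may then take $\kappa=\alpha$, and
$$\omega=q(\alpha(y)x-\alpha(x)y).$$
Extend $q$ to a symmetric bilinear form on $V'$. If $\beta$ is proportional to $\alpha$, then $(\phi,\omega)$ is the limit of the pairs $(\phi_c,\Delta_{\phi_c})$, where $\phi_c=\alpha^2+cq$ and $c\to0$. So the point lies in $\Hm$.

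Otherwise, for $\xi\in\ker\alpha$, the condition on $\partial_\xi\omega=-2\alpha(x)(q_\xi\wedge\alpha)$ gives $q_\xi\in\langle\alpha,\beta\rangle$. Thus $q$ is a multiple of $\beta^2$ on $\ker\alpha$, and $\omega$ is a multiple of $(\alpha\wedge\beta)^2$. The point lies in $C_1$.

\subsection{The scheme structure}\label{s54}
The next two propositions complete the proof of Theorem \ref{O2}.

\begin{proposition}
The scheme $\HH$ is non-reduced along $C_1\cap C_2$, and smooth at the other points of $C_2$.
\end{proposition}

\begin{proof}
Over $k[\ep]/(\ep^2)$, take $\phi=p+\ep x_3y_1$ and $\omega=p^2$. Then
$$\phi\wedge e_1=x_1p,\qquad\phi\wedge(e_2+\ep e_3)=x_2p.$$
These elements span $\partial\omega$, so Lemma \ref{exist} gives a tangent vector to $\HH$ at $Z_1$. But $\Delta_\phi=p^2-\ep\,p\,p_{13}$ is not a multiple of $\omega$. Thus the equations \eqref{Delta} hold at all closed points near $Z_1$ and fail on the scheme $\HH$. So $\HH$ is not reduced at $Z_1$.

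Now let $a$ be skew of rank at least $4$. A first order deformation of $(0,a,a^2)$ has $f=0$, since $f$ is a symmetric multiple of $\phi$. After rescaling $\omega$, it satisfies \eqref{star} with $\phi=a+\ep\phi'$ and $\psi=a+\ep\psi'$. This gives $a_x\wedge(\psi'-\phi')_x=2\phi'(x,x)\,a$. The left side has rank at most $2$. So $\phi'$ is skew and $\psi'-\phi'\in ka$, and the deformation is tangent to $C_2$.
\end{proof}

\begin{proposition}
The scheme $\HH$ is reduced outside $C_2$.
\end{proposition}

\begin{proof}
A form $\phi$ that is not skew degenerates under $G'$ to $x_1y_1$. So the orbit closure of a point outside $C_2$ meets the closed set where $\phi$ is symmetric, and hence contains $Z_0$. It suffices to prove reducedness at $Z_0$.

\textit{The tangent space.} Let $\phi=x_1y_1+\ep\phi'$ and $\omega=p^2+\ep\omega'$, where $\phi'$ and $\omega'$ have no component in the weight of the leading term. Then $f\in k\,\ep x_1y_1$. Since $R$ contains $\partial\omega$ and $\phi\wedge E$, the space $R_0$ contains
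$$\partial_i\omega'\quad(i\ge3),\qquad\phi'\wedge e_1,\qquad\partial_2\omega'+2\phi'\wedge e_2.$$
The weights of $R_0$ are $e_1^2e_i$ $(i\ge2)$ and $e_1e_2^2$, and $\partial_i$ is injective on the weight spaces of $S^{2,2}E$ involving $e_i$. So $\omega'$ lies in the span of the $p_{1i}p_{1j}$ and the $p\,p_{2i}$, with $i\ge3$ and $2\le j\le i$. This span has dimension $\binom m2+m-3$.

Suppose $\omega'=0$. A weight component of $\phi'$ involving an index $i\ge3$ is then killed by $\wedge\, e_2$, so it is a multiple of $x_iy_2$. Since $x_iy_2\wedge e_1=x_ip\notin R_0$, it is zero. This leaves three parameters for $\phi'$. Therefore
$$\dim T_{Z_0}\HH\le\tbinom m2+m+1=\dim X+1.$$
Equality holds, because the vector $v$ given by $\phi'=p$ is tangent to $C_1$ and not to $\Hm$.

A basis of $T_{Z_0}\HH/T_{Z_0}C_1$ is given by the vector $v_1$ that moves only $f$, and by the vectors that move only $\omega$, in the directions $p_{1i}p_{1j}$ with $3\le j\le i$. All of them are tangent to $\Hm$. A $B'$-stable line in this quotient is spanned by $v_1$ or by the vector $v_2$ with $\omega'=p_{13}^2$.

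\textit{The equations.} Write $\widehat\OO_{\HH,Z_0}=S/\mathfrak b$, where $S$ is a power series ring in $\dim X+1$ variables. The smooth hypersurface $\Hm$ is defined by a coordinate $z$. So $\mathfrak b=z\mathfrak a$, and $\mathfrak a$ is contained in the prime ideal $\mathfrak c$ of $C_1$. If $\mathfrak a=\mathfrak c$, then $\mathfrak b=(z)\cap\mathfrak c$ is radical and we are done.

Suppose that $\mathfrak a\ne\mathfrak c$. Since $C_1$ is smooth, the tangent space of $V(\mathfrak a)$ strictly contains $T_{Z_0}C_1$. It is $B'$-stable, because $\mathfrak a/\mathfrak b$ is the annihilator of the ideal of $\Hm$. So it contains $v_i$ for $i=1$ or $i=2$. Choose a homomorphism $S\to k[\ep,\delta]/(\ep^2,\delta^2)$ with linear part $\ep v+\delta v_i$. It sends $\mathfrak a$ into $(\ep\delta)$, and hence kills $\mathfrak b$. We get a point of $\HH$ with $\phi\equiv x_1y_1+\ep p$ modulo $\ep\delta$.

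If $i=1$, then $f$ is a multiple of $\phi$ with skew part $\ep\delta p$, although $f$ is symmetric. If $i=2$, then $\omega=p^2+\delta p_{13}^2+\ep\delta\omega''$, and $R$ contains
$$\partial_3\omega+2\delta\,\phi\wedge e_3=\ep\delta\,(2x_3p+\partial_3\omega'').$$
So $2x_3p+\partial_3\omega''\in R_0$. In the weight $e_1e_2e_3$ this reads $2x_3p+c\,\partial_3(p_{13}p_{23})=0$ for some $c\in k$. The coefficient of $y_3$ gives $c=0$, and again we have a contradiction.
\end{proof}

\subsection{The case $t\ge3$, and end of the proofs}\label{s55}

\begin{proposition}\label{O3}
If $t\ge2$, then $\HH$ is non-reduced and has an irreducible component over $0$.
\end{proposition}

\begin{proof}
For $t=2$, both statements are in Theorem \ref{O2}. Non-reducedness passes from $\HH^\flat$ to $\HH$ by Lemma \ref{slice}.

Let $t\ge3$. Let $\mu$ be the head with column lengths $(m-1,m-t)$, and let $g$ exchange $e_1$ and $e_2$. The summand $F_\mu\otimes\sigma_\mu\subset\Lambda^{t+1}U$ is the $SL_2$-isotypic component of highest weight $t-1$. Put $\bar e_i:=e_i\otimes(1,0)\in U$, and view $S^2E$ as the space of $SL_2$-invariants in $\Lambda^2U$. Suppose that $0\ne\phi\in S^2E$ satisfies $\phi\wedge\Lambda^{t-1}U\subset R_1(Z(\mu,g))$, the product being taken in $\Lambda U$.

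Then $g^{-1}\phi$ belongs to the $B'$-stable space of those $\chi\in S^2E$ with $\chi\wedge\Lambda^{t-1}\langle\bar e_1,\dots,\bar e_m\rangle\subset R_1(Z_0)$. This space does not contain $e_1e_2$. Indeed, $(e_1e_2)\wedge\bar e_3\wedge\dots\wedge\bar e_{t+1}$ is non-zero, and its weight does not occur in $R_1(Z_0)$. So the space is $\langle e_1^2\rangle$, and $\phi$ is a multiple of $e_2^2$.

Now $e_2^2\wedge(e_3e_4)\wedge\bar e_5\wedge\dots\wedge\bar e_{t+1}$ is a non-zero highest weight vector for $SL_2$, of weight $t-3$. It lies in a summand where $R_1(Z(\mu,g))$ and $R_1(Z_0)$ agree. Its weight $e_2^2e_3\cdots e_{t+1}$ does not occur in $R_1(Z_0)$, which is a contradiction. So Lemma \ref{twist}(2) applies to $Z(\mu,g)$.
\end{proof}

Corollary \ref{t1}, Proposition \ref{O3} and Lemma \ref{images} prove Theorem A in Case 2, and the first assertion of Theorem B.

Finally, let $t=2$. By Theorem \ref{O2}, $\HH$ is connected and generically reduced, but not reduced. Its embedded components are $G'$-stable and lie in the single orbit $C_1\cap C_2$, so there is exactly one. This proves the rest of Theorem B for $n'\le n$. For $n=3<n'$, the reduction principle presents $\HH$ as a bundle over $\Gr(3,V'^*)$, which has dimension $3n'-9$. The fiber is the scheme of Theorem \ref{O2} with $m=3$. Its irreducible components have dimensions $6$ and $5$, and its embedded component has dimension $2$. This completes the proof of Theorem B.

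\end{document}
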